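\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\widetilde{O}}

\begin{document}

\title{On Approximating Covering Integer Programs, More Simply}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A covering integer program (CIP) asks for the cheapest nonnegative integer vector $x$ with $Ax\ge b$ and $x\le d$, where all data are nonnegative. Chekuri and Quanrud showed how to solve its knapsack cover (KC) relaxation approximately in near-linear time, and how to round a fractional cover at a loss of $\ln\Delta_1+\ln\ln\Delta_1+O(1)$, where $\Delta_1$ is the largest column sum of $A$. We give short, self-contained proofs of both results.

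For the rounding, a single tail bound replaces the weighted median and the case analysis. For the LP, we rewrite the KC inequalities and show that in each row only a few items have to be treated individually. The knapsack problem on these items is solved from scratch at every step, and the only data structure needed is an array of binary heaps. The running time is slightly better than before.
\end{abstract}

\section{Introduction}

Covering integer programs generalize Set Cover by allowing weighted coverage and several copies of each set. They have the form
\begin{equation}
\text{minimize } \ip{c}{x} \text{ over } x\in\mathbb{Z}_{\ge0}^n \text{ s.t. } Ax\ge b \text{ and } x\le d, \tag{CIP}
\end{equation}
where $A\in\mathbb{R}_{\ge0}^{m\times n}$, $b\in\mathbb{R}_{\ge0}^m$, $c\in\mathbb{R}_{\ge0}^n$ and $d\in\mathbb{Z}_{\ge0}^n$. Let $N$ be $m+n$ plus the number of nonzeroes of $A$, and let $C\ge2$ be such that these nonzeroes lie in $[1/C,C]$. Operations on real numbers have unit cost, and $\tO$ hides powers of $\log N$.

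\paragraph{The strengthened LP:}
The natural relaxation of (CIP) has an unbounded integrality gap. Carr et al.\ \cite{cflp} strengthen it as follows. If the columns in $S\subseteq[n]$ are bought in full, row $i$ still demands $b_{S,i}=\max\{0,\,b_i-\sum_{j\in S}A_{i,j}d_j\}$. Put $A_{S,i,j}=\min\{A_{i,j},b_{S,i}\}$ for $j\notin S$, and $A_{S,i,j}=0$ for $j\in S$. The rows of $A_Sx\ge b_S$ are the \emph{KC inequalities}, and the relaxation is
\begin{equation}
\text{minimize } \ip{c}{x} \text{ over } 0\le x\le d \text{ s.t. } A_Sx\ge b_S \text{ for all } S\subseteq[n]. \tag{KC-LP}
\end{equation}
We assume that it is feasible and write $\opt$ for its value.

\paragraph{Sparsity and running time:}
Scale the rows so that $A\in[0,1]^{m\times n}$ and $b\ge\mathbf 1$. Let $\Delta_0$ be the largest number of nonzeroes in a column, and let $\Delta_1\le\Delta_0$ be the largest column sum. Kolliopoulos and Young \cite{ky} obtained an $O(\log\Delta_0)$-approximation from (KC-LP). Chen, Harris and Srinivasan \cite{chs} found the right leading constant and gave bounds in terms of $\Delta_1$. Chekuri and Quanrud \cite{cq} obtained such bounds by rounding with alteration. They also cut the time for approximating (KC-LP), which was roughly $nN$ in \cite{cflp}, to near-linear.

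\subsection{Our Results}

We reprove the two results of \cite{cq}. The first is the rounding bound $\ln\Delta_1+\ln\ln\Delta_1+O(1)$. Theorem~\ref{thm:round} proves it together with its refinement for large demands and its derandomization. We do not revisit the regime $\Delta_1\to0$, which is treated in an appendix of \cite{cq}.

The second, and our main subject, is the approximation scheme for (KC-LP).

\begin{theorem}\label{thm:lp}
Let $\eps\in(0,1)$. A feasible solution $x$ of {\rm(KC-LP)} with $\ip{c}{x}\le(1+\eps)\opt$ can be computed deterministically in time
\[
\tO\left(\frac{N}{\eps^2}+\frac{(m+n)\log C}{\eps^5}\right).
\]
In particular, $x'=(1-\eps)x$ satisfies $\ip{c}{x'}\le\opt$, $x'\le d$, and $A_Sx'\ge(1-\eps)b_S$ for all $S\subseteq[n]$.
\end{theorem}

The last sentence is the guarantee in the introductory theorem of \cite{cq}. The time bound stated there has $N\log C/\eps^3$ in place of our first term.

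\subsection{Techniques and related work}

Rounding with alteration was applied to covering problems in \cite{s01,ss,gn}, and a greedy alteration appears in \cite{gn}. We follow the plan of \cite{cq}, which gives each row a number $\sigma$ such that a fix has cost proportional to $1/\sigma$ and is needed with probability proportional to $\sigma$. There $\sigma$ is a weighted median of the coefficients, and large and small $\sigma$ are handled separately. We take a \emph{mean} over the columns that the greedy fix does not get past. One Bennett-type bound \cite{bennett} then covers every case. The derandomization is by pessimistic estimators \cite{raghavan}.

Like \cite{cflp,cq}, we solve the LP by the multiplicative weight update (MWU) method of Garg and K\"onemann \cite{gk}, with Fleischer's phases \cite{fleischer}. The difficulty is that there are about $n/\eps^2$ steps, so a step cannot afford to read a whole row. In \cite{cq} this is overcome by a dynamic version of the knapsack FPTAS of \cite{ik,lawler}, kept for every row and every guess of the residual demand. It is built on range trees whose nodes carry the approximate weight structure of \cite{cq17a,cq17b}, and the errors of these structures must be controlled.

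We replace this machinery by two lemmas, which we have not found in the literature. Lemma~\ref{lem:witness} rewrites the KC inequalities in terms of a set $L$ and a threshold $\theta$ on the ratios $x_j/d_j$, so the residual demand need not be guessed. Lemma~\ref{lem:core} shows that, above the threshold, $L$ can be drawn from only $O(\log C/\eps)$ items. All other items are handled in buckets. The remaining ingredients are known. Rounding the heavy items for a dynamic program goes back to \cite{ik}. Threshold sets for ratio problems and postponed weight updates both appear in \cite{young}. Apart from binary heaps and linear-time selection \cite{bfprt}, everything we use is proved below.

\paragraph{Organization:}
Section~\ref{sec:round} treats the rounding, and Section~\ref{sec:lp} proves Theorem~\ref{thm:lp}. Neither proof depends on the other.

\section{Randomized Rounding with Greedy Alteration}\label{sec:round}

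In this section $A\in[0,1]^{m\times n}$, $b\ge\mathbf 1$, and $x\ge0$ satisfies $Ax\ge b$. The algorithm is in Figure~\ref{fig:round}.

\begin{figure}[ht]
\begin{framed}
\noindent\underline{\texttt{round-and-fix}$(A,b,c,x,\alpha)$}
\begin{enumerate}
\item Let $y=\alpha x$. Independently round each $y_j$ to $z_j\in\{\lfloor y_j\rfloor,\lceil y_j\rceil\}$ with $\E[z_j]=y_j$.
\item For each row $i$, go through the columns with $A_{i,j}>0$ in increasing order of the price $c_j/A_{i,j}$. Buy copies one at a time, at most $\lceil y_j\rceil$ of column $j$, until the copies bought cover $b_i$. Call the resulting vector $f^{(i)}$.
\item Return the coordinatewise maximum of $z$ and all $f^{(i)}$ with $(Az)_i<b_i$.
\end{enumerate}
\end{framed}
\caption{Rounding followed by a greedy fix of each uncovered row.}\label{fig:round}
\end{figure}

\begin{theorem}\label{thm:round}
Let $\Delta\ge\Delta_1$, $\gamma=\max\{1,(\ln\Delta)/\min_ib_i\}$ and $\alpha=\gamma+\ln\gamma+4$. In $O(N)$ time, \texttt{round-and-fix} returns an integer vector $z'$ with coverage $Az'\ge b$, multiplicities $0\le z'\le\lceil\alpha x\rceil$, and expected cost at most $(\alpha+\frac52)\ip{c}{x}$. The same bounds can be achieved deterministically in $O(N)$ time.
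\end{theorem}

For $b=\mathbf 1$ and $\Delta=\Delta_1\ge e$, we have $\alpha=\ln\Delta_1+\ln\ln\Delta_1+4$.

Fix a row $i$ and write $a_j=A_{i,j}$. Let $k$ be the last column bought for $f^{(i)}$, and let $R$ consist of $k$ and the columns after it in the price order. Put
\[
M=\sum_{j\in R}a_jy_j,\qquad \sigma=\frac1M\sum_{j\in R}a_j^2y_j\in(0,1].
\]
The columns before $k$ were bought up to $\lceil y_j\rceil$ without covering $b_i$. Since $(Ay)_i\ge\alpha b_i$, this gives $M\ge(\alpha-1)b_i$.

\begin{lemma}\label{lem:fix}
$\ip{c}{f^{(i)}}\le\frac{5}{2\sigma}\sum_jc_ja_jx_j$.
\end{lemma}

\begin{proof}
Let $\tau=c_k/a_k$. The fix buys coverage at most $b_i+1\le2b_i$ at prices at most $\tau$, so it costs at most $2\tau b_i$. Prices in $R$ are at least $\tau$, so
\[
\tau\sigma(\alpha-1)b_i\le\tau\sigma M\le\sum_{j\in R}c_ja_jy_j\le\alpha\sum_jc_ja_jx_j.
\]
Finally, $2\alpha/(\alpha-1)\le5/2$ because $\alpha\ge5$.
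\end{proof}

Let $\nu=M/b_i$, $t=(\ln\nu)/\sigma>0$ and $\psi_i=\exp\big(t(b_i-\sum_{j\in R}a_jz_j)\big)$. If $(Az)_i<b_i$ then $\psi_i\ge1$.

\begin{lemma}\label{lem:tail}
$\E[\psi_i]\le\sigma/\Delta$.
\end{lemma}

\begin{proof}
Each $z_j$ is a sum of independent $0/1$ variables with total mean $y_j$, so $\E[e^{-sz_j}]\le\exp(-y_j(1-e^{-s}))$. The function $h(a)=(1-e^{-ta})/a=\int_0^te^{-sa}\,ds$ is convex. By Jensen's inequality with the weights $a_jy_j/M$,
\[
\ln\E[\psi_i]\le tb_i-\sum_{j\in R}a_jy_jh(a_j)\le tb_i-Mh(\sigma)=-\frac{b_i}{\sigma}(\nu-1-\ln\nu).
\]
The last factor increases for $\nu\ge1$. At $\nu=\alpha-1\le4\gamma$ it is at least $\gamma+2-\ln4\ge\gamma$. Since $\gamma b_i\ge\max\{1,\ln\Delta\}$,
\[
\E[\psi_i]\le e^{-\gamma b_i}\,e^{-\gamma b_i(1/\sigma-1)}\le\frac{e^{-(1/\sigma-1)}}{\Delta}\le\frac{\sigma}{\Delta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
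Coverage and multiplicities hold by construction. The column $k$ of a row is found by weighted selection, in time linear in the size of the row. The output costs at most $\Phi=\ip{c}{z}+\sum_i\ip{c}{f^{(i)}}\psi_i$, and by the two lemmas
\[
\E[\Phi]\le\alpha\ip{c}{x}+\frac{5}{2\Delta}\sum_jc_jx_j\sum_iA_{i,j}\le\left(\alpha+\tfrac52\right)\ip{c}{x}.
\]
To derandomize, fix $z_1,\dots,z_n$ in turn without increasing the conditional expectation of $\Phi$. The conditional expectation of $\psi_i$ is a product with one factor per column. Fixing $z_j$ therefore takes time linear in the size of column $j$.
\end{proof}

\begin{remark}
Multiplicity constraints are handled by the usual contraction \cite{cflp,ky,cq}. Let $x$ be feasible for (KC-LP), and take $\alpha$ for $\Delta=\Delta_0$ and unit demands. Buy $S=\{j:\alpha x_j\ge d_j\}$ in full. The nontrivial rows of $A_Sx\ge b_S$, scaled to unit demand, have entries in $[0,1]$ and column sums at most $\Delta_0$. Apply Theorem~\ref{thm:round} to them, and note that $\lceil\alpha x_j\rceil\le d_j$ outside $S$. This gives a solution of (CIP) of cost at most $(\alpha+\frac52)\ip{c}{x}$.
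\end{remark}

\section{A Fast Algorithm for the Knapsack-Cover LP}\label{sec:lp}

We assume that $1/\eps$ is an integer and at least $20$, and we obtain cost $(1+10\eps)\opt$. Rescaling $\eps$ then gives Theorem~\ref{thm:lp}. Columns with $d_j=0$ are deleted, so $d\ge\mathbf 1$. We write $x(L)=\sum_{j\in L}x_j$.

\subsection{Rewriting the knapsack cover inequalities}

Fix a row and write $a_j$ for its coefficients and $b$ for its demand. Its \emph{items} are the columns with $a_j>0$. When a row is fixed, all sets and sums range over its items. For a set $T$, let $D(T)=b-\sum_{j\notin T}a_jd_j$. With $T$ the complement of $S$, the KC inequalities of the row read
\begin{equation}\label{eq:kc}
\sum_{j\in T}\min\Big\{\frac{a_j}{D(T)},1\Big\}\,x_j\ge1\qquad\text{whenever }D(T)>0.
\end{equation}

Given $x\ge0$, a set $L$ and a number $\theta>0$, put $\rho_j=x_j/d_j$ and
\[
U_\theta=\{j:\rho_j<\theta\},\qquad \varphi(L,\theta)=\sum_{j\notin L}a_j\min\{x_j/\theta,\,d_j\}.
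\]
We call $(L,\theta)$ a \emph{witness} if $\varphi(L,\theta)<b$. Its \emph{value} is $x(L)+\theta$.

\begin{lemma}\label{lem:witness}
\begin{enumerate}
\item[(a)] If $(L,\theta)$ is a witness and $T=L\cup U_\theta$, then $\sum_{j\in T\setminus L}a_jx_j<\theta D(T)$. In particular $D(T)>0$.
\item[(b)] The vector $x$ violates a KC inequality of the row if and only if there is a witness of value less than $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $T=L\cup U_\theta$ we have $\varphi(L,\theta)=b-D(T)+\sum_{j\in T\setminus L}a_jx_j/\theta$, which gives (a). By (a), the left side of \eqref{eq:kc} for this $T$ is less than $x(L)+\theta$. So a witness of value less than $1$ yields a violated inequality.

Conversely, suppose that \eqref{eq:kc} fails for $T$. Let $L=\{j\in T:a_j\ge D(T)\}$ and $s=\sum_{j\in T\setminus L}a_jx_j/D(T)$, so that $x(L)+s<1$. Choose $\theta$ with $s<\theta<1-x(L)$. Then
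\[
\varphi(L,\theta)\le b-D(T)+sD(T)/\theta<b.\qedhere
\]
\end{proof}

Call $x\ge0$ a \emph{cover} if it satisfies the KC inequalities of all rows, whether or not $x\le d$. In a witness of value less than $1$, an item with $x_j\ge d_j$ lies outside $L$ and contributes exactly $a_jd_j$ to $\varphi$. This has two consequences.
\begin{itemize}
\item If $x$ is a cover then so is $\min\{x,d\}$. Hence every cover costs at least $\opt$.
\item A column with $c_j=0$ can be fixed at $d_j$ and removed, after subtracting $A_{i,j}d_j$ from each $b_i$. Rows with $b_i\le0$ can then be dropped.
\end{itemize}
So we assume from now on that all costs and demands are positive and that some row remains. Then $\opt>0$. Let $x^*$ be an optimum solution. The reformulation also provides a starting point.

\begin{lemma}\label{lem:start}
In $O(N\log N)$ time one can find $\mu\le2\opt$ such that $(\mu/c_j)_{j\in[n]}$ is a cover.
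\end{lemma}

\begin{proof}
Let $g_i(\nu)=\sum_{j:\,c_j\le\nu}A_{i,j}\min\{\nu/c_j,d_j\}$. This function is nondecreasing, right-continuous and piecewise linear, with breakpoints $c_j$ and $c_jd_j$. It eventually equals $(Ad)_i\ge b_i$. By sorting the breakpoints we find the least $\mu$ with $g_i(\mu)\ge b_i$ for all $i$.

Let $x_j=\mu/c_j$. If $x(L)+\theta<1$, then $L$ contains no item with $c_j\le\mu$, so $\varphi(L,\theta)\ge g_i(\mu)\ge b_i$ in every row $i$. Thus $x$ is a cover.

If $0<\nu<\mu$, some row has $g_i(\nu)<b_i$. In that row take $L=\{j:c_j>\nu\}$ and $\theta=\opt/\nu$. Since $x_j^*/\theta\le\nu/c_j$, this is a witness for $x^*$, and its value is at most $2\opt/\nu$. Hence $\nu\le2\opt$.
\end{proof}

\subsection{The MWU framework}

In Section~\ref{sec:oracle} we construct an oracle $\texttt{separate}(i,x)$. It either reports, correctly, that $x$ satisfies all KC inequalities of row $i$, or it returns a vector $u\ge0$, supported on the items of the row, with
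\begin{equation}\label{eq:oracle}
\ip{u}{x}\le1+6\eps\qquad\text{and}\qquad\ip{u}{x^*}\ge1.
\end{equation}
The algorithm in Figure~\ref{fig:lp} keeps a weight $w_j$ and a credit $r_j\in[0,\eps c_j]$ for each column. Each step spends credit in proportion to $u$ and raises one weight whose credit has run out.

\begin{figure}[ht]
\begin{framed}
\noindent\underline{\texttt{solve-kc}$(A,b,c,d,\eps)$}
\begin{enumerate}
\item $Q\gets\lceil\eps^{-2}\ln(2n)\rceil$ and $\lambda\gets1/\mu$. For all $j$, $w_j\gets1/c_j$ and $r_j\gets\eps c_j$.
\item Repeat the following \emph{phase}.
\begin{enumerate}
\item Record $w/\lambda$, and set $\lambda\gets(1+\eps)\lambda$.
\item For $i=1,\dots,m$: while $\texttt{separate}(i,w/\lambda)$ returns a vector $u$, do one \emph{step}.
\begin{enumerate}
\item Let $j$ minimize $r_j/u_j$ over $u_j>0$. Set $t\gets r_j/u_j$ and $r\gets r-tu$.
\item \emph{Bump} $j$: set $w_j\gets(1+\eps)w_j$ and $r_j\gets\eps c_j$.
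\item If $j$ has been bumped $Q$ times, return $\min\{x,d\}$, where $x$ is the cheapest recorded vector.
\end{enumerate}
\end{enumerate}
\end{enumerate}
\end{framed}
\caption{The MWU algorithm, with $\mu$ from Lemma~\ref{lem:start}.}\label{fig:lp}
\end{figure}

\begin{lemma}\label{lem:mwu}
\texttt{solve-kc} makes at most $nQ$ steps and $2Q+1$ phases. It returns a feasible solution of {\rm(KC-LP)} of cost at most $(1+10\eps)\opt$.
\end{lemma}

\begin{proof}
Every step bumps a column, so there are at most $nQ$ steps. Weights only grow, so a row that is satisfied stays satisfied until the end of the phase. Hence every recorded vector is a cover, and the output is feasible. The vector recorded after $p$ phases costs at least $\opt$ and at most $n(1+\eps)^{Q-p}\mu$. Since $\mu\le2\opt$, we get $p\le Q+\log_{1+\eps}(2n)\le2Q$.

Let $V$ be the cost of the cheapest recorded vector, and let $\tau$ be the sum of $t$ over all steps. Column $j$ spends at most $Q\eps c_j$ credit in all, so by \eqref{eq:oracle}
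\[
\tau\le\sum_{\text{steps}}t\ip{u}{x^*}\le\sum_jQ\eps c_jx_j^*=\eps Q\,\opt.
\]
Consider $W=\sum_jw_j\big((1+\eps)c_j-r_j\big)\ge\ip{c}{w}$. It equals $n$ at the start and is at least $(1+\eps)^Q$ at the end. A bump leaves it unchanged, and line (i) increases it by $t\ip{u}{w}\le(1+6\eps)t\lambda$. The vector recorded in the current phase costs at least $V$, so $\lambda\le(1+\eps)W/V$. Thus a step multiplies $W$ by at most $e^{\kappa t/V}$, where $\kappa=(1+\eps)(1+6\eps)$. It follows that
\[
Q(\eps-\eps^2/2)\le Q\ln(1+\eps)\le\ln n+\kappa\tau/V\le\eps^2Q+\kappa\eps Q\,\opt/V.
\]
Therefore $V\le\kappa\,\opt/(1-3\eps/2)\le(1+10\eps)\opt$.
\end{proof}

\subsection{Separation from a small core}\label{sec:oracle}

Fix a row and a vector $x\ge0$, and let $\Theta=\{\eps,2\eps,\dots,2\}$. We classify the items as follows.
\begin{itemize}
\item The \emph{group} of $j$ is the integer $g$ with $2^{g-1}<a_j\le2^g$. Let $\hat a_j$ be $a_j$ rounded up to a multiple of $\eps2^{g-1}$. Then $\hat a_j\le(1+\eps)a_j$. The number $\hat a_j$ determines the group and has $O(\log C/\eps)$ possible values.
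\item The \emph{level} of $j$ is $\min\{\lfloor\rho_j/\eps\rfloor,\,2/\eps\}$. Items with the same $\hat a_j$ and the same level form a \emph{bucket}. There are $O(\log C/\eps^2)$ buckets, and $U_\theta$ is a union of buckets for every $\theta\in\Theta$.
\item An item is \emph{heavy} if $\rho_j\ge\eps$, in which case $x_j\ge\eps$. The \emph{core} contains, from each group, the $3/\eps$ heavy items of lowest level, or all heavy items if there are fewer. Ties are broken arbitrarily. The core has $O(\log C/\eps)$ items.
\end{itemize}

The next lemma says that heavy items outside the core can be moved out of $L$ if their mass is added to $\theta$. The larger $\theta$ reduces the contributions of many core items, and this pays for the move.

\begin{lemma}\label{lem:core}
If there is a witness of value less than $1$, then there is a witness $(L',\theta')$ of value at most $1+3\eps$ such that $\theta'\in\Theta$ and every heavy item of $L'$ is in the core.
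\end{lemma}

\begin{proof}
Let $(L,\theta)$ be a witness of value less than $1$. Let $B$ be the set of heavy items of $L$ outside the core, and let $\xi=x(B)<1$. Take $L'=L\setminus B$, and take $\theta'\in\Theta$ between $\theta+\xi+2\eps$ and $\theta+\xi+3\eps$. The value is at most $1+3\eps$, so it suffices to show $\varphi(L',\theta')\le\varphi(L,\theta)$.

No term of $\varphi(L,\theta)$ increases when $\theta$ is replaced by $\theta'$, so we may assume $B\ne\emptyset$. Let $k\in B$ have the largest coefficient. The new terms, those of $B$, add up to at most $a_k\xi/\theta'$.

Since $k$ is heavy and not in the core, its group has $3/\eps$ core items, each of level at most that of $k$. Fewer than $1/\eps$ of them lie in $L$, because $x(L)<1$. As $\rho_k\le x_k\le\xi$, there are thus at least $2/\eps$ items $j\notin L$ with
\[
a_j\ge a_k/2\qquad\text{and}\qquad\eps\le\rho_j\le\rho_k+\eps\le\xi+\eps.
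\]
The term of such an item falls from $a_jd_j\min\{\rho_j/\theta,1\}$ to at most $a_jd_j\rho_j/\theta'$. Using $\theta<1$ and $d_j\ge1$, the decrease is at least
\[
\frac{a_jd_j}{\theta'}\min\Big\{\frac{\rho_j(\theta'-\theta)}{\theta},\ \theta'-\rho_j\Big\}\ \ge\ \frac{a_k}{2\theta'}\min\{\eps\xi,\eps\}\ =\ \frac{\eps}{2}\cdot\frac{a_k\xi}{\theta'}.
\]
These $2/\eps$ decreases together offset the new terms.
\end{proof}

\paragraph{The oracle.}
For $\theta,\ell\in\Theta$, let $L_{\theta,\ell}$ be a set $L$ of core items outside $U_\theta$ that solves the knapsack problem
\begin{equation}\label{eq:dp}
\text{maximize }\sum_{j\in L}a_jd_j\quad\text{s.t.}\quad\sum_{j\in L}\lceil x_j/\eps^2\rceil\le\ell/\eps^2,
\end{equation}
and let $D_{\theta,\ell}=D(L_{\theta,\ell}\cup U_\theta)$. The pair $(\theta,\ell)$ is \emph{good} if
\begin{equation}\label{eq:score}
D_{\theta,\ell}>0\qquad\text{and}\qquad\ell+\sum_{j\in U_\theta}\min\Big\{\frac{\hat a_j}{D_{\theta,\ell}},1\Big\}\,x_j\le1+6\eps.
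\end{equation}
If no pair is good, \texttt{separate} reports that the row is satisfied. Otherwise it picks a good pair and returns the vector $u$ that equals $1$ on $L_{\theta,\ell}$, equals $\min\{\hat a_j/D_{\theta,\ell},1\}$ on $U_\theta$, and is zero elsewhere. We represent $u$ by the set $L_{\theta,\ell}$, which has at most $2/\eps$ items, and by one number for each bucket in $U_\theta$.

\begin{lemma}\label{lem:oracle}
The oracle is correct. If each bucket stores its items and the totals of $x_j$ and of $a_jd_j$ over them, a call takes $O(\log C/\eps^3)$ time.
\end{lemma}

\begin{proof}
A returned vector $u$ dominates the coefficients of \eqref{eq:kc} for $T=L_{\theta,\ell}\cup U_\theta$, so $\ip{u}{x^*}\ge1$. Since $x(L_{\theta,\ell})\le\ell$, \eqref{eq:score} gives $\ip{u}{x}\le1+6\eps$.

Now suppose that $x$ violates a KC inequality of the row. We must find a good pair. Let $(L,\theta)$ be the witness given by Lemmas~\ref{lem:witness}(b) and~\ref{lem:core}, and put $T=L\cup U_\theta$. The items of $H=L\setminus U_\theta$ are heavy. So they lie in the core and satisfy $\eps^2\lceil x_j/\eps^2\rceil\le(1+\eps)x_j$. Choose $\ell\in\Theta$ between $(1+\eps)x(H)$ and $(1+\eps)x(H)+\eps$. Then $H$ is feasible for \eqref{eq:dp}, so $D_{\theta,\ell}\ge D(T)>0$. By Lemma~\ref{lem:witness}(a), the quantity bounded in \eqref{eq:score} is at most
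\[
\ell+x(L\cap U_\theta)+(1+\eps)\sum_{j\in T\setminus L}\frac{a_jx_j}{D(T)}\ \le\ (1+\eps)\big(x(L)+\theta\big)+\eps\ \le\ 1+6\eps.
\]

For the running time, one pass over the buckets in order of level finds the core. Run the textbook knapsack dynamic program with capacities $0,1,\dots,2/\eps^2$, inserting the core items in decreasing order of level. This takes $O(1/\eps^2)$ time per item. The core items outside $U_\theta$ form a prefix of this order, so the one table holds the optimum of \eqref{eq:dp} for every pair $(\theta,\ell)$. Prefix sums of the bucket totals over the levels give $D(U_\theta)$, and they give the mass of $x$ in $U_\theta$ for each value of $\hat a_j$. Each of the $O(1/\eps^2)$ pairs is then tested in $O(\log C/\eps)$ time. Only the chosen set $L_{\theta,\ell}$ has to be traced back through the table.
\end{proof}

\subsection{Updating the credits}

A step of \texttt{solve-kc} changes one coordinate of $x=w/\lambda$, but it may change the credits of all items in the row. However, $u$ is constant on each bucket, apart from the few items of $L_{\theta,\ell}$.

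\begin{lemma}\label{lem:heaps}
Suppose that in some phase a row with $n_i$ items undergoes $s$ steps. Then this row can be processed in $\tO\big(n_i+(s+1)\log C/\eps^3\big)$ time.
\end{lemma}

\begin{proof}
On reaching the row, distribute its items into buckets and compute the bucket totals. Give each bucket an offset $o$, initially $0$, and keep its items in a binary heap with keys $r_j+o$. This takes $O(n_i+\log C/\eps^2)$ time.

In a step, the minimum of $r_j/u_j$ is attained by an item of $L_{\theta,\ell}$ or at the top of the heap of a bucket in $U_\theta$. To subtract $tu$ from $r$, add $t$ times the common value of $u$ to the offset of each bucket in $U_\theta$, and decrease the key of each item of $L_{\theta,\ell}$ by $t$. To bump an item, remove it from its bucket and insert it into the bucket for its new level, adjusting the totals. So a step takes $O(\log C/\eps^2+\log(2n)/\eps)$ time, besides the call to the oracle.

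There are at most $s+1$ calls to the oracle. On leaving the row, recover the credits from the keys and offsets in $O(n_i)$ time.
\end{proof}

\subsection{Putting the pieces together}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
By Lemmas~\ref{lem:mwu} and~\ref{lem:oracle}, \texttt{solve-kc} returns a feasible solution of cost at most $(1+10\eps)\opt$, after $O(Q)$ phases and at most $nQ$ steps. Keeping the cheapest recorded vector takes $O(n)$ time per phase. By Lemmas~\ref{lem:start} and~\ref{lem:heaps}, the total time is
\[
\tO\left(Q\Big(N+\frac{m\log C}{\eps^3}\Big)+nQ\,\frac{\log C}{\eps^3}\right)=\tO\left(\frac{N}{\eps^2}+\frac{(m+n)\log C}{\eps^5}\right).\qedhere
\]
\end{proof}

\end{document}
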